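\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hau}{\mathcal{H}^{N-1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LL}{L_\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Nodal sets for the Logarithmic Laplacian]{Nodal sets and a sign-changing Hopf lemma for the Logarithmic Laplacian in arbitrary open sets}
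\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nodal set of a Dirichlet eigenfunction of the Logarithmic Laplacian in an arbitrary bounded open subset of $\R^N$ is rectifiable, and that its $(N-1)$-dimensional measure is bounded in terms of $N$, the eigenvalue and the diameter alone. The result extends to equations with bounded potentials. We also obtain a Hopf-type lemma for sign-changing solutions at every interior and boundary point, and a symmetry criterion for semilinear problems.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes where, and how fast, a solution of
\begin{equation}\label{pb}
\begin{cases}
\LL u=V(x)u&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega
\end{cases}
\end{equation}
can vanish, when nothing is assumed on the sign of $u$ or on the boundary of the open set $\Omega$. Here $N\ge1$, and $\LL=\log(-\Delta)$ is the Logarithmic Laplacian of Chen and Weth \cite{CW}, that is, the derivative of $(-\Delta)^s$ at $s=0$. Its symbol is $2\log|\xi|$, and on smooth functions with compact support it acts by
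\[
\LL u(x)=c_N\int_{\R^N}\frac{u(x)\chi_{B_1(x)}(y)-u(y)}{|x-y|^N}\,dy+\rho_Nu(x),
\]
where $c_N=2/|\Sph|$ and $\rho_N$ is a dimensional constant.

Much is known for solutions of one sign. Maximum principles go back to \cite{CW}. A Hopf-type lemma was proved in \cite{HLS}, together with the optimal boundary decay $\ell^{1/2}(\dist(x,\partial\Omega))$ in regular sets, where
\[
\ell(r):=\frac1{|\log(\min\{r,0.1\})|};
\]
see also \cite{Fine} for finer boundary regularity in $C^{1,1}$ domains. Pollastro and Soave \cite{PS} established strong maximum principles and Hopf-type lemmas with bounded potentials, for functions which are either nonnegative, or antisymmetric and nonnegative in a half-space, and derived symmetry results from them. They compare the solution with the torsion function of a small ball, and show that antisymmetric solutions grow at least linearly away from the symmetry hyperplane.

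Without a sign condition, the question becomes that of the size of the nodal set
\[
Z(u):=\{x\in\Omega:\ u(x)=0\}.
\]
For second order equations, local bounds on its Hausdorff measure were proved by Hardt and Simon \cite{HS}. For Dirichlet eigenfunctions of the Laplacian, bounds up to the boundary are known in analytic domains \cite{DF}, in $C^1$ domains and Lipschitz domains with small constant \cite{LMNN}, and in quasiconvex Lipschitz domains \cite{ZZ}. Their constants depend on the geometry of the boundary. For the fractional Laplacian we refer to \cite{STT} for interior nodal sets, to \cite{Pr} for interior unique continuation, and to \cite{DFV1,DFV2} for unique continuation from regular and conical boundary points. For $\LL$, Chen, Hauer and Weth \cite{CHW} proved that $u$ and $\LL u$ cannot both vanish on a nonempty open set unless $u\equiv0$, so that $Z(u)$ has empty interior. We have found no bound on $\Hau(Z(u))$ in the literature. One obstacle is that the operator has order zero: solutions are continuous in $\Omega$, but the regularity theory only provides logarithmic moduli of continuity, see \cite{CLS,HLS}.

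Our main result is a bound up to the boundary which requires no information on the boundary. Weak solutions and the space $\HH(\Omega)$ are defined in Section \ref{sec:pre}.

\begin{theorem}\label{thm:nodal}
For every $\Lambda\ge1$ there exists $C=C(N,\Lambda)$ with the following property. Let $\Omega\subset\R^N$ be any bounded open set, let $V\in L^\infty(\Omega)$ satisfy
\[
(\diam\Omega)^2\,e^{V}\le\Lambda\quad\text{a.e. in }\Omega,
\]
and let $u\in\HH(\Omega)\setminus\{0\}$ be a weak solution of \eqref{pb}. Then $Z(u)$ is $(N-1)$-rectifiable, and
\[
\Hau(Z(u))\le C\,(\diam\Omega)^{N-1}.
\]
More precisely, for all $y\in\R^N$ and $0<\delta\le r$, the set $Z(u)\cap B_r(y)$ can be covered by at most $C(r/\delta)^{N-1}$ balls of radius $\delta$.
\end{theorem}

The set $\Omega$ may have cusps, infinitely many components, or a boundary of positive Lebesgue measure. No such statement holds for the Laplacian, whose eigenfunctions may vanish on entire components. If $\Omega$ contains a ball of radius $R$, its Dirichlet eigenvalues satisfy $\lambda^L_k(\Omega)\le\lambda_k^L(B_1)-2\log R$, by the min-max principle and scaling. This gives the following consequence.

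\begin{corollary}
In any bounded open set $\Omega$, the nodal set of a $k$-th Dirichlet eigenfunction of $\LL$ has $\Hau$ measure at most $C(\diam\Omega)^{N-1}$, where $C$ depends only on $N$, $k$ and the ratio between the diameter and the inradius of $\Omega$.
\end{corollary}

The second result describes the solution near each point. As in \cite{PS}, the comparison is with a torsion function, which is now multiplied by a homogeneous polynomial. We write $|q|$ for the Euclidean norm of the coefficients of a polynomial $q$.

\begin{theorem}[Hopf-type lemma for sign-changing solutions]\label{thm:hopf}
Under the assumptions of Theorem \ref{thm:nodal}, let $x_0\in\overline\Omega$. For small $r>0$, let $\psi_r\in\HH(\Omega\cap B_r(x_0))$ be the solution of $\LL\psi_r=1$ in $\Omega\cap B_r(x_0)$. Then there exist an integer $d=d(x_0)$ with $0\le d\le C(N)\Lambda$, a constant $C$, and homogeneous polynomials $q_r$ of degree $d$ such that, for all small $r$,
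\begin{equation}\label{hopf}
\Big|u(x)-q_r\Big(\frac{x-x_0}r\Big)\psi_r(x)\Big|\le C\,\ell(r)\,|q_r|\,\psi_r(x)\quad\text{for a.e. }x\in B_{r/2}(x_0),
\end{equation}
and $\ell(r)^C\le r^{-d}|q_r|\le\ell(r)^{-C}$. The set $\Sigma(u):=\{x_0\in\overline\Omega:\ d(x_0)\ge1\}$ is compact, $\Sigma(u)\cap\Omega=Z(u)$, and Theorem \ref{thm:nodal} holds with $\Sigma(u)$ in place of $Z(u)$.
\end{theorem}

Thus the usual conclusion of Hopf's lemma, $u\ge c\psi_r$ or $u\le-c\psi_r$ with $c>0$, holds near every point of $\overline\Omega$ outside a compact set of finite $\Hau$ measure.

Both theorems have local versions, which allow exterior data and a source term. We state the one for the nodal set.

\begin{theorem}\label{thm:local}
Let $\Omega,D\subset\R^N$ be open, let $V\in L^\infty(\Omega\cap D)$, and let $g$ be bounded and real analytic in $D$. Let $u\in\HH(\R^N)\cap L^\infty(\R^N)$ be a weak solution of
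\[
\LL u=V(x)u+g\quad\text{in }\Omega\cap D,\qquad u=0\quad\text{in }D\setminus\Omega,
\]
which does not vanish identically on any ball contained in $\Omega\cap D$. Then $Z(u)\cap D$ is $(N-1)$-rectifiable, and has finite $\Hau$ measure in every compact subset of $D$.
\end{theorem}

This applies to the semilinear problems of \cite{PS}, with the positivity assumption removed.

\begin{corollary}\label{cor:sym}
Let $\Omega$ be a bounded open set, let $f:\R\to\R$ be locally Lipschitz, and let $u\in\HH(\Omega)\setminus\{0\}$ be a bounded weak solution of $\LL u=f(u)$ in $\Omega$. Then $\Hau(Z(u))<\infty$. Moreover, if $Q$ is an isometry of $\R^N$ and $u\circ Q=u$ on a compact subset of $\Omega\cap Q^{-1}(\Omega)$ with infinite $\Hau$ measure, then $u\circ Q=u$ in $\R^N$.
\end{corollary}

Let us describe the strategy. In a ball of small radius $r$, the values of $u$ outside the ball act as a source term, and the operator contains the large coefficient $2\log(1/r)$. We show that this source is a nonzero polynomial of bounded degree, up to a relative error $\ell(r)$. The degree is controlled by a Carleman inequality with power weights. Subtracting Taylor polynomials from the kernel in such inequalities is a classical device, used by Jerison and Kenig \cite{JK} and, for the fractional Laplacian, by Prasad \cite{Pr}. What is special here is that the inequality is a lower bound for a \emph{quadratic form}. We can therefore use it by testing the equation with a multiple of $u$, so the values of $\LL u$ outside $\Omega$ never appear.

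The errors $\ell(2^{-k})$ are not summable, and the polynomials need not be harmonic, so they may vanish to high order on a hyperplane. On the other hand, the errors are square summable. This lets us combine the discrete Reifenberg theorem of Naber and Valtorta \cite{NV} with an induction on the degree, and with a covering argument in the spirit of \cite{HHL}. We do not track the dependence of $C(N,\Lambda)$ on $\Lambda$. In particular, we do not address the growth rate $\Lambda^{1/2}$ suggested by Yau's conjecture.

Section \ref{sec:pre} collects the notation and a barrier lemma. The Carleman inequality and the approximating polynomials are the subject of Section \ref{sec:carl}. Theorems \ref{thm:hopf} and \ref{thm:nodal} are proved in Sections \ref{sec:hopf} and \ref{sec:nodal}, and Theorem \ref{thm:local} and Corollary \ref{cor:sym} in Section \ref{sec:local}.

\section{Notation and preliminary results}\label{sec:pre}

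Solutions and potentials are real valued. For $\varrho>0$ we set
\[
\E_\varrho(u,\phi):=\frac{c_N}2\iint_{|x-y|<\varrho}\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^N}\,dx\,dy,\qquad j_\varrho(z):=\frac{c_N}{|z|^N}\chi_{B_\varrho^c}(z).
\]
As in \cite{CW,PS}, $\HH(\R^N)$ is the Hilbert space of the functions $u\in L^2(\R^N)$ with $\E_1(u,u)<\infty$, and $\HH(\Omega)$ consists of those which vanish a.e. outside $\Omega$. For $u,\phi\in\HH(\R^N)$, with $\phi$ compactly supported, the bilinear form of $\LL$ is
\begin{equation}\label{form}
\E_L(u,\phi):=\E_\varrho(u,\phi)+(\rho_N-2\log\varrho)\int u\phi-\int(j_\varrho*u)\,\phi .
\end{equation}
The right-hand side does not depend on $\varrho$, since $c_N|\Sph|=2$; the use of this freedom goes back to \cite{FJW}. Integrals without a domain are over $\R^N$. We say that $\LL u=g$ weakly in an open set $U$ if $\E_L(u,\phi)=\int g\phi$ for every compactly supported $\phi\in\HH(U)$. Inequalities are defined by testing with $\phi\ge0$.

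We record four consequences of \eqref{form}. First, if $u$ solves \eqref{pb} and $u_{x,r}(z):=u(x+rz)$, the choice $\varrho=r$ gives
\begin{equation}\label{scaled}
(\LL+2t-V_{x,r})\,u_{x,r}=0\quad\text{in }\Omega_{x,r}:=\frac{\Omega-x}{r},\qquad\text{where }t:=\log\frac1r .
\end{equation}
Note that $\ell(r)=1/t$ for $r\le0.1$. Second, the choice $\varrho=1$ gives
\begin{equation}\label{coerc}
\E_L(w,w)\ge\E_1(w,w)-C(N)\|w\|_{L^2}^2\quad\text{for }w\in\HH(B_2).
\end{equation}
Third, for $\zeta\in C_c^\infty(\R^N)$,
\begin{equation}\label{comm}
\E_L(\zeta u,\phi)=\E_L(u,\zeta\phi)+\int\phi\,[\LL,\zeta]u,\qquad[\LL,\zeta]u(x):=c_N\int\frac{\zeta(x)-\zeta(y)}{|x-y|^N}u(y)\,dy.
\end{equation}
Finally, solutions of \eqref{pb} with $\Omega$ and $V$ bounded are bounded. Indeed, choose $\varrho$ such that $\rho_N-2\log\varrho-V\ge1$, and set $k:=\|j_\varrho*u\|_{L^\infty}$, which is finite because $j_\varrho\in L^2(\R^N)$. Testing with $(u-k)_+$ yields $\int(u-k)_+^2\le0$, and the same applies to $-u$.

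Throughout the paper we fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$.

\begin{lemma}\label{lem:barrier}
There exist $t_0$ and $C$, depending only on $N$, such that for every $t\ge t_0$ and every open set $U\subset B_1$ the equation $(\LL+2t)\psi=1$ in $U$ has a unique solution $\psi\in\HH(U)$, and the following hold.
\begin{itemize}
\item[(i)] $0\le\psi\le1/t$.
\item[(ii)] If $w\in\HH(B_2)$ is bounded, $w=0$ a.e. in $B_1\setminus U$, and $|(\LL+2t)w|\le A$ in $U$, then
\[
|w|\le C(A+\|w\|_{L^\infty})\,\psi\quad\text{a.e. in }B_{1/2}.
\]
\item[(iii)] If $U=B_1$, then $|2t\psi-1|\le C/t$ a.e. in $B_{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from \eqref{coerc}. The weak maximum principle also holds: if $W\in\HH(\R^N)$ satisfies $(\LL+2t)W\ge0$ in $U$ and $W\ge0$ outside $U$, we test with $W_-\in\HH(U)$, and use $\E_L(W_+,W_-)\le0$ and \eqref{coerc} to get $W_-=0$.

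Since $(\LL+2t)\eta\ge t$ in $B_1$ for large $t$, we obtain (i). For (ii), fix a nonnegative $\xi\in C_c^\infty(\R^N)$ which vanishes in $B_{1/2}$ and equals $1$ in $B_2\setminus B_1$. With $M:=\|w\|_{L^\infty}$, the maximum principle applies to
\[
W=M\xi+(A+M\|\LL\xi\|_{L^\infty})\psi\pm w .
\]
For (iii), apply (ii) to $w=2t\psi-\eta$, which solves $(\LL+2t)w=-\LL\eta$ in $B_1$, and use (i).
\end{proof}

\section{A Carleman inequality and approximation by polynomials}\label{sec:carl}

For an integer $n\ge0$ and $y\ne0$, let $\Gamma_n(\cdot,y)$ be the Taylor polynomial of degree $n$ at the origin of $c_N|\cdot-y|^{-N}$. The kernel $\Gamma_n$ is homogeneous of degree $-N$ in $(x,y)$, and
\begin{equation}\label{taylor}
\Big|\frac{c_N}{|x-y|^N}-\Gamma_n(x,y)\Big|\le C(N,n)\frac{|x|^{n+1}}{|y|^{N+n+1}}\quad\text{for }|x|\le\frac{|y|}2 .
\end{equation}
For $v\in L^2(\R^N)$ vanishing near the origin, we define the polynomial
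\[
\Pi_nv(x):=\int\Gamma_n(x,y)v(y)\,dy.
\]

\begin{proposition}[Carleman inequality]\label{prop:carl}
There exists $C_0=C_0(N)>0$ such that, for every integer $n\ge0$ and every $v\in\HH(\R^N)$ with compact support in $\R^N\setminus\{0\}$,
\begin{equation}\label{carl}
\E_L(v,\omega_nv)+\int(\Pi_nv)\,v\,\omega_n\ge\int\Big(\log\frac{n+1}{|x|^2}-C_0\Big)v^2\omega_n,\qquad\omega_n(x):=|x|^{-N-2n-1}.
\end{equation}
\end{proposition}

\begin{proof}
By mollification we may assume that $v\in C_c^\infty(\R^N\setminus\{0\})$. Set
\[
F_0:=\LL v+2v\log|x|,\qquad F:=F_0+\Pi_nv .
\]
Outside the support of $v$ we have $F_0(x)=-c_N\int v(y)|x-y|^{-N}dy$. Hence $F=O(|x|^{n+1})$ at the origin, while $F_0=O(|x|^{-N})$ and $F=O(|x|^n)$ at infinity.

Let $Y$ be a spherical harmonic of degree $k$ (with $k\in\{0,1\}$ if $N=1$), and let $f_z(x):=|x|^zY(x/|x|)$. For $-N<\re z<-N/2$, the map $z\mapsto f_z$ is holomorphic with values in $L^1+L^2$. The unitary Fourier transform of $f_z$ is
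\[
\widehat{f_z}=i^{-k}\gamma_k(z)f_{-N-z},\qquad\gamma_k(z):=2^{z+N/2}\,\frac{\Gamma\big(\frac{N+k+z}2\big)}{\Gamma\big(\frac{k-z}2\big)},
\]
see \cite[Chapter IV, Theorem 4.1]{SW}. Differentiating in $z$, we see that the transform of $f_z\log|x|$ is $(\gamma_k'/\gamma_k-\log|\xi|)\widehat{f_z}$. Since $\widehat{\LL v}=2\log|\xi|\,\widehat v$, Parseval's identity gives
\begin{equation}\label{mellin}
\int F_0f_z=\sigma_k(z)\int vf_z,\qquad\sigma_k(z):=2\log2+\Psi\Big(\frac{N+k+z}2\Big)+\Psi\Big(\frac{k-z}2\Big),
\end{equation}
where $\Psi=\Gamma'/\Gamma$.

We continue this identity to the left. Write $\int_{\Sph}\Pi_nv(s\theta)Y(\theta)\,d\theta=\sum_{j=0}^na_js^j$. The function
\[
z\longmapsto\int_{B_1}Ff_z+\int_{B_1^c}F_0f_z-\sum_{j=0}^n\frac{a_j}{z+N+j}
\]
is meromorphic for $-N-n-1<\re z<0$. It equals $\int F_0f_z$ when $\re z>-N$, and it equals $\int Ff_z$ when $\re z<-N-n$. With $\tau:=n+\frac12$, it follows from \eqref{mellin} that
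\begin{equation}\label{mellin2}
\int Ff_z=\sigma_k(z)\int vf_z\quad\text{for }\re z=-N-\tau .
\end{equation}

On this line, both arguments of $\Psi$ in \eqref{mellin} have real part in $\frac14+\frac12\mathbb Z$. For every such complex number $\zeta$ we have $\re\Psi(\zeta)\ge\log|\zeta|-C$, with $C$ absolute. If $\re\zeta>0$, this follows from Stirling's formula. If $\re\zeta<0$, we also use $\Psi(\zeta)=\Psi(1-\zeta)-\pi\cot\pi\zeta$ and $|\cot\pi\zeta|=1$. Therefore, for all $k$,
\begin{equation}\label{symbol}
\re\sigma_k(z)\ge\log|k-\tau|+\log(N+k+\tau)-2C\ge\log(n+1)-C_0\quad\text{for }\re z=-N-\tau .
\end{equation}

In the coordinates $x=e^s\theta$, the two integrals in \eqref{mellin2} are the Fourier coefficients of $e^{-\tau s}F$ and $e^{-\tau s}v$ on the cylinder $\R\times\Sph$. Both functions are square integrable there, and $\omega_n\,dx=e^{-2\tau s}ds\,d\theta$. By Plancherel's theorem and \eqref{symbol},
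\[
\int Fv\,\omega_n\ge\big(\log(n+1)-C_0\big)\int v^2\omega_n,
\]
which is \eqref{carl}.
\end{proof}

For the rest of this section, $u\in\HH(\Omega)\setminus\{0\}$ is a solution of \eqref{pb}, and we only assume that
\begin{equation}\label{standing}
\diam\Omega\le1,\qquad e^V\le\Lambda,\qquad Vu\in L^2(\Omega).
\end{equation}
By \eqref{scaled}, a dilation reduces the setting of Theorem \ref{thm:nodal} to this one. Constants depend only on $N$ and $\Lambda$, unless indicated otherwise. We fix
\[
m:=\lfloor e^{C_0+2}\Lambda\rfloor,\qquad p_{x,r}:=\Pi_m\big((1-\eta)u_{x,r}\big),\qquad I(x,r):=\Big(\int\frac{u_{x,r}(z)^2}{(1+|z|)^{N+2m+3/2}}\,dz\Big)^{1/2}.
\]
The polynomial $p_{x,r}$ depends continuously on $(x,r)$, and $I(x,r)>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\|u_{x,r}\|_{L^2(B_4)}+\int\frac{|u_{x,r}(z)|}{(1+|z|)^{N+m+1}}\,dz\le CI(x,r).
\end{equation}

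\begin{proposition}\label{prop:approx}
There exist $r_0\in(0,0.1)$ and $C$ such that, for all $x\in\overline\Omega$ and $r\le r_0$,
\begin{equation}\label{key}
I(x,r)\le C\ell(r)\,|p_{x,r}| .
\end{equation}
In particular $p_{x,r}\ne0$. Moreover, for every $A\ge1$ there exists $C_A=C(N,\Lambda,A)$ such that
\begin{equation}\label{compat}
\big|p_{x+ra,\theta r}-p_{x,r}(a+\theta\,\cdot)\big|\le C_A\,\ell(r)\,|p_{x,r}|\quad\text{whenever }|a|\le A\text{ and }1/A\le\theta\le1 .
\end{equation}
\end{proposition}

\begin{proof}
We write $\tilde u=u_{x,r}$, $p=p_{x,r}$, $I=I(x,r)$ and $\omega=\omega_m$. We first claim that
\begin{equation}\label{rem}
[\LL,\eta]\tilde u=\eta p+R,\quad\text{with}\quad\|R\|_{L^2(\R^N)}\le CI .
\end{equation}
The kernel of the commutator is bounded by $C\min\{|z-y|^{1-N},|z-y|^{-N}\}$, which belongs to $L^1+L^2$ as a function of $z-y$. Hence the contribution of $\chi_{B_4}\tilde u$ has $L^2$ norm at most $CI$. By \eqref{taylor} and \eqref{tail}, the contribution of $\chi_{B_4^c}\tilde u$ is $\eta\,(\Pi_m(\chi_{B_4^c}\tilde u)+O(I))$. As $|\Pi_m(\chi_{B_4^c}\tilde u)-p|\le CI$, the claim follows.

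Let $w:=\eta\tilde u$ and $v:=(1-\eta)\tilde u$. Both belong to $\HH(\Omega_{x,r})$, and $v$ is supported in $\{1\le|z|\le e^t\}$. By \eqref{scaled} and \eqref{comm},
\begin{equation}\label{split}
(\LL+2t-V_{x,r})w=\eta p+R,\qquad(\LL+2t-V_{x,r})v=-\eta p-R\qquad\text{in }\Omega_{x,r}.
\end{equation}
We test the first equation with $w$. By \eqref{coerc}, for $t$ large,
\begin{equation}\label{near}
t\int w^2\le C(|p|+I)I .
\end{equation}
We test the second one with $\omega v\in\HH(\Omega_{x,r})$ and apply Proposition \ref{prop:carl}. Since $\Pi_mv=p$ and $\log(m+1)-C_0-V\ge2$, we find
\begin{equation}\label{far}
2\int(1+t-\log|z|)\,v^2\omega\le\int\big((1-\eta)p-R\big)v\,\omega\le C(|p|+I)I,
\end{equation}
where we used \eqref{tail} and \eqref{rem}. On the support of $v$,
\[
1+t-\log|z|\ge\frac t{1+\log|z|}\ge\frac t{2|z|^{1/2}} .
\]
Adding \eqref{near} and \eqref{far}, we obtain $tI^2\le C(|p|+I)I$. This proves \eqref{key} for $t$ large.

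To prove \eqref{compat}, we use the homogeneity of $\Gamma_m$ to write
\begin{align*}
p_{x+ra,\theta r}(z)&=\int\Gamma_m(\theta z,y-a)\Big(1-\eta\Big(\frac{y-a}\theta\Big)\Big)\tilde u(y)\,dy,\\
p_{x,r}(a+\theta z)&=\int\Gamma_m(a+\theta z,y)\,(1-\eta(y))\,\tilde u(y)\,dy .
\end{align*}
For $|z|\le1$ the two kernels are bounded by $C_A$. By \eqref{taylor}, for large $|y|$ each of them differs from $c_N|a+\theta z-y|^{-N}$ by at most $C_A|y|^{-N-m-1}$. By \eqref{tail}, the two polynomials differ by at most $C_AI$ in $B_1$, and we conclude by \eqref{key}.
\end{proof}

\subsection{The degree at a point}

We denote by $\pi_dp$ the homogeneous component of degree $d$ of a polynomial $p$, and define $\pi_{<d}$, $\pi_{\le d}$, $\pi_{>d}$ and $\pi_{\ge d}$ accordingly. For $x\in\overline\Omega$ and $r\le r_0$, we set
\[
d(x,r):=\min\big\{d\ge0:\ |\pi_{>d}\,p_{x,r}|\le|\pi_{\le d}\,p_{x,r}|\big\}\le m,\qquad\eps_d(x,r):=\frac{|p_{x,r}-\pi_dp_{x,r}|}{|p_{x,r}|}\le1 .
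\]
After decreasing $r_0$, \eqref{compat} implies that, for $\theta\in[1/4,1]$,
\begin{equation}\label{compar}
C^{-1}|p_{x,r}|\le|p_{x,\theta r}|\le C|p_{x,r}|,\qquad\eps_d(x,\theta r)\le C\big(\eps_d(x,r)+\ell(r)\big).
\end{equation}
A number is called \emph{dyadic} if it is an integer power of $2$.

\begin{lemma}\label{lem:degree}
After decreasing $r_0$, the following hold for all $x\in\overline\Omega$ and all dyadic $s\le r\le r_0$.
\begin{itemize}
\item[(i)] If $d(x,r)\le d$, then $d(x,s)\le d$ and $|\pi_{>d}\,p_{x,s}|\le(s/r+C\ell(s))\,|p_{x,s}|$.
\item[(ii)] If $d(x,s)\ge d$, then $|\pi_{<d}\,p_{x,r}|\le(s/r+C\ell(r))\,|p_{x,r}|$.
\item[(iii)] If $d(x,r)\le d\le d(x,s)$, then $\eps_d(x,\varrho)\le C_*(s/\varrho+\varrho/r+\ell(\varrho))$ for every $\varrho\in[s,r]$, where $C_*=C_*(N,\Lambda)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(r):=|\pi_{>d}\,p_{x,r}|/|\pi_{\le d}\,p_{x,r}|\in[0,\infty]$, so that $d(x,r)\le d$ if and only if $h(r)\le1$. Every polynomial $p$ satisfies
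\[
|\pi_{>d}\,p(\cdot/2)|\le2^{-d-1}|\pi_{>d}\,p|,\qquad|\pi_{\le d}\,p(\cdot/2)|\ge2^{-d}|\pi_{\le d}\,p| .
\]
Together with \eqref{compat} and \eqref{compar}, this gives
\[
h(r/2)\le\frac{h(r)}2+C\ell(r)\quad\text{if }h(r)\le1,\qquad\frac1{h(r)}\le\frac1{2h(r/2)}+C\ell(r)\quad\text{if }h(r/2)\ge1 .
\]
We choose $r_0$ so that $C\ell(r)\le1/2$ and $\ell(r)\le\frac32\ell(r/2)$ for $r\le r_0$. Then both inequalities can be iterated, and the errors are dominated by geometric series. The first inequality gives (i). The second, with $d-1$ in place of $d$, gives (ii). Statement (iii) follows from (i) and (ii) when $\varrho$ is dyadic, and then from \eqref{compar} in general.
\end{proof}

By (i), the integer $d(x,2^{-k})$ is nonincreasing in $k$. We define
\[
d(x):=\lim_{k\to\infty}d(x,2^{-k}),\qquad\Sigma(u):=\{x\in\overline\Omega:\ d(x)\ge1\}.
\]
Letting $s\to0$ in (ii) and (iii), we get
\begin{align}
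|p_{x,r}(0)|&\le C\ell(r)|p_{x,r}|&&\text{for all $x\in\Sigma(u)$ and all dyadic $r\le r_0$},\label{zero}\\
\eps_{d(x)}(x,r)&\le C\ell(r)&&\text{for all $x\in\overline\Omega$ and all $r$ small, depending on $x$}.\label{homog}
\end{align}
If $d(x)=0$, then $|\pi_{>0}\,p_{x,r}|<|\pi_0p_{x,r}|$ for some dyadic $r\le r_0$, by \eqref{homog}. This inequality persists near $x$, so $\Sigma(u)$ is compact.

\section{Hopf-type lemma for sign-changing solutions}\label{sec:hopf}

We prove here all the statements of Theorem \ref{thm:hopf} except the rectifiability and the measure bounds, which are obtained in the next section.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
A dilation of $\Omega$ only relabels the polynomials $p_{x,r}$. Thus the results of Section \ref{sec:carl} hold for any diameter, for small $r$, with constants depending on it. In this proof constants may also depend on $\|V\|_{L^\infty}$, $u$ and $x_0$.

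Let $p_r:=p_{x_0,r}$, $d:=d(x_0)\le m$ and $q_r:=\pi_dp_r$. By \eqref{compat} and \eqref{homog},
\[
|p_{r/2}|=2^{-d}\big(1+O(\ell(r))\big)|p_r| .
\]
Since $\sum_{j=1}^k\ell(2^{-j})=O(\log k)$, this proves that $\ell(r)^C\le r^{-d}|q_r|\le\ell(r)^{-C}$ for small $r$.

Set $U:=\Omega_{x_0,r}\cap B_1$ and $t=\log(1/r)$. By scaling, $\psi(z):=\psi_r(x_0+rz)$ is the function of Lemma \ref{lem:barrier}. Let $w:=\eta u_{x_0,r}$ and $M(r):=\|u\|_{L^\infty(B_r(x_0))}$. For $z\in B_1$,
\[
[\LL,\eta]u_{x_0,r}(z)=c_N\int\frac{1-\eta(y)}{|z-y|^N}\,u_{x_0,r}(y)\,dy=p_r(z)+O\big(M(2r)+I(x_0,r)\big).
\]
Here we used $1-\eta(y)\le C|z-y|$ for $|y|<2$, and \eqref{taylor} for $|y|\ge2$. Hence, by \eqref{split} and \eqref{key},
\begin{equation}\label{eqw}
|(\LL+2t)w-p_r|\le C\big(M(2r)+\ell(r)|p_r|\big)\quad\text{in }U .
\end{equation}
Lemma \ref{lem:barrier} gives $M(r/2)\le C\ell(r)(|p_r|+M(2r))$. In view of \eqref{compar}, the ratio $b(r):=M(r/2)/|p_r|$ satisfies
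\begin{equation}\label{ratio}
b(r)\le C\ell(r)\big(1+b(4r)\big).
\end{equation}
Since $b$ is locally bounded in $(0,r_0]$ and $C\ell(r)\le1/2$ for small $r$, iteration shows that $b$ is bounded. Then \eqref{ratio} gives $b(r)\le C\ell(r)$, and so $M(2r)\le C\ell(r)|p_r|$.

Next, by \eqref{comm} and Lemma \ref{lem:barrier}(i),
\[
(\LL+2t)(p_r\psi)=p_r+[\LL,\eta p_r]\psi=p_r+O(\ell(r)|p_r|)\quad\text{in }U .
\]
Thus $w-p_r\psi$ is bounded by $C\ell(r)|p_r|$, and so is its image under $\LL+2t$ in $U$. Lemma \ref{lem:barrier}(ii) yields
\[
|u_{x_0,r}-p_r\psi|\le C\ell(r)|p_r|\,\psi\quad\text{a.e. in }B_{1/2}.
\]
By \eqref{homog} we may replace $p_r$ with $q_r$, which proves \eqref{hopf}.

Finally, let $x_0\in\Omega$. If $d(x_0)\ge1$, then $M(r)\to0$. If $d(x_0)=0$, then $q_r$ is a nonzero constant, and Lemma \ref{lem:barrier}(iii) gives
\[
u=\frac{q_r}{2t}\big(1+O(\ell(r))\big)\quad\text{a.e. in }B_{r/2}(x_0).
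\]
In both cases the essential oscillation of $u$ in $B_r(x_0)$ tends to $0$. We recover the continuity of $u$ in $\Omega$, and we see that $u(x_0)=0$ if and only if $d(x_0)\ge1$.
\end{proof}

\begin{remark}
If $\Omega$ satisfies an interior cone condition at $x_0$, then $\|u\|_{L^\infty(B_r(x_0))}=r^{d(x_0)+o(1)}$. Indeed, for small $r$ the set $U\cap B_{1/2}$ contains a fixed ball. Comparison with a bump function gives $\psi\ge c/t$ on a smaller ball, on which $\sup|q_r(z)|\ge c|q_r|$. In particular, in a Lipschitz set a nontrivial solution vanishes to order at most $C(N)\Lambda$ at every point of $\overline\Omega$.
\end{remark}

\section{Measure of the nodal set}\label{sec:nodal}

We return to the assumptions \eqref{standing}, and constants again depend only on $N$ and $\Lambda$. The equation enters this section only through \eqref{compat} and its consequences.

We use two known results, both for $N\ge2$. For a finite Borel measure $\nu$ on $\R^N$, let
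\[
\beta_\nu(x,s)^2:=\inf_H\ s^{-N-1}\int_{B_s(x)}\dist(y,H)^2\,d\nu(y),
\]
where $H$ ranges over affine hyperplanes.

\begin{theorem}[{Naber--Valtorta \cite[Theorem 3.4]{NV}; see also \cite{Mi}}]\label{thm:NV}
There exist positive dimensional constants $\alpha_N$ and $D_N$ with the following property. Let $B_{R_i}(x_i)$ be disjoint balls with $x_i\in B_\sigma(z)$ and $R_i\le\sigma$, and let $\nu=\sum_iR_i^{N-1}\delta_{x_i}$. If
\[
\int_{B_\varrho(y)}\int_0^\varrho\beta_\nu(x,s)^2\,\frac{ds}s\,d\nu(x)\le\alpha_N\varrho^{N-1}\quad\text{for every ball }B_\varrho(y)\subset B_{2\sigma}(z),
\]
then $\sum_iR_i^{N-1}\le D_N\sigma^{N-1}$.
\end{theorem}

\begin{theorem}[Azzam--Tolsa \cite{AT}]\label{thm:AT}
Let $E$ be a Borel set with $\Hau(E)<\infty$, and let $\nu$ be the restriction of $\Hau$ to $E$. If $\int_0^1\beta_\nu(x,s)^2\frac{ds}s<\infty$ for $\nu$-a.e. $x$, then $E$ is $(N-1)$-rectifiable.
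\end{theorem}

In the next three lemmas $1\le d\le m$. The first says that points at which the polynomials are almost homogeneous of the same degree lie near a hyperplane.

\begin{lemma}\label{lem:plane}
For every $x\in\overline\Omega$ and $s\le r_0$ there is a hyperplane $H$ through $x$ such that
\[
\dist(x',H)\le Cs\big(\eps_d(x,s)+\eps_d(x',s)+\ell(s)\big)\quad\text{for all }x'\in\overline\Omega\cap B_s(x).
\]
\end{lemma}

\begin{proof}
We may assume that $\eps_d(x,s)\le1/2$, since otherwise any $H$ will do. After multiplying $u$ by a constant, $|p_{x,s}|=1$, and then $q:=\pi_dp_{x,s}$ satisfies $|q|\ge1/2$. Let $a=(x'-x)/s$. By \eqref{compat},
\[
|p_{x',s}-q(a+\cdot)|\le C\big(\eps_d(x,s)+\ell(s)\big),\qquad|p_{x',s}|\le C .
\]
The component of degree $d-1$ of $q(a+\cdot)$ is $a\cdot\nabla q$. Therefore
\[
|a\cdot\nabla q|\le C\big(\eps_d(x,s)+\eps_d(x',s)+\ell(s)\big).
\]
As $d\ge1$, one of the coefficients of the polynomial $a\cdot\nabla q$ has the form $a\cdot e$, where the vector $e$ depends only on $q$ and $|e|\ge1/C$. We take $H=x+e^\perp$.
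\end{proof}

The next lemma uses the square summability of the errors, in the form $\int_0^r\ell(s)^2\frac{ds}s=\ell(r)$ for $r\le0.1$. Its proof follows the induction on scales of \cite{NV}.

\begin{lemma}\label{lem:pack}
There exist $K\ge1$ and $C_1$, depending only on $N$ and $\Lambda$, with the following property. Let $r\le r_0$ with $\ell(r)\le1/K$. Consider finitely many points $x_i\in\overline\Omega\cap B_r(y)$ and radii $s_i\in(0,r]$ such that the balls $B_{Ks_i}(x_i)$ are disjoint and
\begin{equation}\label{hyp}
\eps_d(x_i,s)\le2C_*e_i(s)\quad\text{for }s_i\le s\le r,\qquad\text{where }e_i(s):=\frac{s_i}s+\frac s{Kr}+\ell(s).
\end{equation}
Then $\sum_is_i^{N-1}\le C_1r^{N-1}$.
\end{lemma}

\begin{proof}
Let $R_i:=Ks_i$. In this proof $C$ does not depend on $K$. If $i\ne k$ and $|x_i-x_k|<s\le r$, then $R_i,R_k\le s$ by disjointness. Hence Lemma \ref{lem:plane} gives
\begin{equation}\label{flat}
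\dist(x_i,H_{k,s})\le Cs\big(e_i(s)+e_k(s)\big),
\end{equation}
where $H_{k,s}$ is a hyperplane through $x_k$ which does not depend on $i$.

If $N=1$, then $H_{k,s}=\{x_k\}$, and the right-hand side of \eqref{flat} is at most $Cs/K$. Taking $s=2|x_i-x_k|$ and $K$ large, we see that distinct points are more than $r/2$ apart. This proves the lemma in that case.

Let $N\ge2$ and $\mu_\sigma:=\sum_{R_i\le\sigma}R_i^{N-1}\delta_{x_i}$. We claim that
\begin{equation}\label{ind}
\mu_\sigma(B_\sigma(z))\le D_N\sigma^{N-1}\quad\text{for all $z\in\R^N$ and $0<\sigma\le r/2$}.
\end{equation}
This is trivial for $\sigma<\min_iR_i$, so it suffices to prove it for a given $\sigma$ assuming it for all radii up to $\sigma/2$. Under this assumption,
\begin{equation}\label{rough}
\mu_s(B_{2s}(z'))\le Cs^{N-1}\quad\text{for all $z'\in\R^N$ and $s\le2\sigma$}.
\end{equation}
Indeed, $\mu_{s/4}$ is estimated by covering with balls of radius $s/4$, and by disjointness $B_{2s}(z')$ contains at most $C$ points $x_i$ with $R_i>s/4$.

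Let $\nu$ be the restriction of $\mu_\sigma$ to $B_\sigma(z)$. By \eqref{flat}, for $s\le2\sigma$,
\[
\beta_\nu(x_k,s)^2\le Cs^{1-N}\sum_{i:\ 0<|x_i-x_k|<s}R_i^{N-1}\big(e_i(s)^2+e_k(s)^2\big).
\]
Let $B_\varrho(y')\subset B_{2\sigma}(z)$. We multiply by $R_k^{N-1}$, sum over $x_k\in B_\varrho(y')$, and use the symmetry of the summand in $i$ and $k$:
\[
\int_{B_\varrho(y')}\int_0^\varrho\beta_\nu^2\,\frac{ds}s\,d\nu\le C\sum_{\substack{x_i\in B_{2\varrho}(y')\\ R_i\le\varrho}}R_i^{N-1}\int_{R_i}^\varrho\frac{\mu_s(B_s(x_i))}{s^{N-1}}\,e_i(s)^2\,\frac{ds}s\le\frac CK\,\varrho^{N-1}.
\]
In the last step we used \eqref{rough} twice, together with
\[
\int_{R_i}^re_i(s)^2\,\frac{ds}s\le3\big(K^{-2}+\ell(r)\big)\le\frac6K .
\]
We fix $K$ so that $C/K\le\alpha_N$. Then Theorem \ref{thm:NV} gives \eqref{ind}.

By \eqref{ind} with $\sigma=r/2$, the indices with $R_i\le r/2$ contribute at most $Cr^{N-1}$ to $\sum_is_i^{N-1}$. By disjointness there are at most $C$ other indices, and each has $s_i\le r$.
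\end{proof}

The third lemma will be used at the scale where the degree of a nodal point drops. It shows that the nearby points which keep their degree lie close to a set of codimension two.

\begin{lemma}\label{lem:drop}
For every $\gamma\in(0,1)$ there exists $\epsilon=\epsilon(N,m,K,\gamma)>0$ with the following property. Let $p$ be a polynomial of degree at most $m$ such that
\[
|p|=1,\qquad|p(0)|+|\pi_{>d}\,p|\le\epsilon,\qquad|\pi_{\ge d}\,p|\le|\pi_{<d}\,p| .
\]
Then the set $\{a\in\overline{B_{3K}}:\ |\pi_{<d}(p(a+\cdot))|\le\epsilon\}$ is contained in the $\gamma$-neighborhood of an affine subspace of dimension $N-2$. If $N=1$, it is empty.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $p_j$ with $\epsilon_j\to0$. A subsequence converges to a polynomial $p$ of degree at most $d$, with $p(0)=0$ and $\pi_{<d}\,p\ne0$. The limit points of the corresponding sets belong to
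\[
S:=\{a\in\R^N:\ p(a+\cdot)\text{ is homogeneous of degree }d\}.
\]
To reach a contradiction, it suffices to show that $S$ is empty or an affine subspace of dimension at most $N-2$.

Let $a\in S$ and $q:=p(a+\cdot)$. Then $a+b\in S$ if and only if $q(b+\cdot)=q$, and these vectors $b$ form a linear subspace. If its dimension were at least $N-1$, we would have $q(z)=c\,(e\cdot z)^d$ with $c\ne0$ and $|e|=1$. Then $q(-a)=p(0)=0$ would force $e\cdot a=0$. Hence $p=q$, which contradicts $\pi_{<d}\,p\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
We prove the statement for $\Sigma(u)$, which contains $Z(u)$ by Section \ref{sec:hopf}. This also completes the proof of Theorem \ref{thm:hopf}. After a dilation, $\diam\Omega=1$.

We use dyadic parameters $\gamma,\theta,\kappa,r_1\in(0,1)$, to be fixed in Step 3, which satisfy
\[
\theta\le\gamma,\qquad\kappa\le1/K,\qquad r_1\le\kappa r_0,\qquad\ell(r_1)\le1/K .
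\]
Let $\delta\le r_1$ be dyadic, and let $F\subset\Sigma(u)$ be a set whose points are at least $\delta$ apart; it is finite. For $0\le d\le m$, let $\cN_d$ and $\cM_d$ be the smallest numbers such that
\begin{align*}
\#\{x\in F\cap B_r(y):\ d(x,r)\le d\}&\le\cN_d\,(r/\delta)^{N-1},\\
\#\{x\in F\cap B_r(y):\ d(x,r/\kappa)\le d\}&\le\cM_d\,(r/\delta)^{N-1}
\end{align*}
for all $y\in\R^N$ and all dyadic $r\in[\delta,r_1]$. They are finite, and $\cN_0=0$ by the definition of $\Sigma(u)$. Covering $B_r(y)$ with balls of radius $\kappa r$, and using the separation of $F$ if $\kappa r<\delta$, we find
\begin{equation}\label{NM}
\cN_d\le C(N,\kappa)(1+\cM_d).
\end{equation}
We shall bound $\cM_d$ in terms of $\cN_{d-1}$. Fix $d\ge1$, $y\in\R^N$ and a dyadic $r\in[\delta,r_1]$, and let
\[
F':=\{x\in F\cap B_r(y):\ d(x,r/\kappa)\le d\}.
\]

\medskip
\textbf{Step 1: stopping radii.} For $x\in F'$, let $s(x)$ be the largest dyadic $s\in[\delta,r]$ with $d(x,s)\le d-1$, and let $s(x)=\delta$ if there is none. By Vitali's lemma there are points $x_i\in F'$ such that, with $s_i:=s(x_i)$, the balls $B_{Ks_i}(x_i)$ are disjoint and the balls $B_{3Ks_i}(x_i)$ cover $F'$.

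These points satisfy \eqref{hyp}. For $s\le2s_i$ this is trivial. If $2s_i<s\le r$, then $d(x_i,r/\kappa)\le d\le d(x_i,2s_i)$, and we apply Lemma \ref{lem:degree}(iii). By Lemma \ref{lem:pack},
\begin{equation}\label{packed}
\sum_is_i^{N-1}\le C_1r^{N-1}.
\end{equation}

\medskip
\textbf{Step 2: counting in one ball.} Let $F_i:=F'\cap B_{3Ks_i}(x_i)$. If $\theta s_i<\delta$, then $\#F_i\le C_\theta\le C_\theta(s_i/\delta)^{N-1}$ by separation. Here and below $C_\theta$ depends only on $N$, $\Lambda$ and $\theta$.

Suppose that $\theta s_i\ge\delta$. Then $s_i>\delta$, so $d(x_i,s_i)\le d-1$. By \eqref{zero} and Lemma \ref{lem:degree}(i), the polynomial $p:=p_{x_i,s_i}/|p_{x_i,s_i}|$ satisfies
\begin{equation}\label{small1}
|\pi_{\ge d}\,p|\le|\pi_{<d}\,p|,\qquad|p(0)|+|\pi_{>d}\,p|\le\kappa+C\ell(r_1).
\end{equation}
Covering with balls of radius $\theta s_i$, we see that at most $C_\theta\cN_{d-1}(s_i/\delta)^{N-1}$ points $x\in F_i$ have $d(x,\theta s_i)\le d-1$. Any other point $x=x_i+s_ia$ of $F_i$ satisfies $|\pi_{<d}\,p_{x,\theta s_i}|\le|\pi_{\ge d}\,p_{x,\theta s_i}|$. By \eqref{compat},
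\[
\theta^{d-1}|\pi_{<d}(p(a+\cdot))|\le|\pi_{<d}(p(a+\theta\,\cdot))|\le|\pi_{\ge d}(p(a+\theta\,\cdot))|+C_\theta\ell(r_1)\le C\theta^d+C_\theta\ell(r_1),
\]
and thus
\begin{equation}\label{small2}
|\pi_{<d}(p(a+\cdot))|\le C\theta+C_\theta\ell(r_1).
\end{equation}
Let $\epsilon$ be given by Lemma \ref{lem:drop}, and assume that
\begin{equation}\label{choice}
\kappa+C\ell(r_1)\le\epsilon,\qquad C\theta+C_\theta\ell(r_1)\le\epsilon .
\end{equation}
By \eqref{small1} and \eqref{small2}, the remaining points of $F_i$ lie within distance $\gamma s_i$ of an affine subspace of dimension $N-2$; there are none if $N=1$. They are covered by $C_2\gamma^{2-N}$ balls of radius $\gamma s_i\ge\delta$, where $C_2$ depends only on $N$ and $K$. Each of these points satisfies $d(x,\gamma s_i/\kappa)\le d$, by Lemma \ref{lem:degree}(i). In all cases we conclude that
\begin{equation}\label{count}
\#F_i\le\big(C_\theta(1+\cN_{d-1})+C_2\gamma\cM_d\big)(s_i/\delta)^{N-1}.
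\end{equation}

\medskip
\textbf{Step 3: induction on the degree.} We first fix $\gamma$ with $C_1C_2\gamma\le1/2$, which determines $\epsilon$. We then fix $\theta$ and $\kappa$, and finally $r_1$, so that \eqref{choice} holds. All these choices depend only on $N$ and $\Lambda$. Summing \eqref{count} over $i$ and using \eqref{packed}, we obtain
\[
\cM_d\le C(1+\cN_{d-1})+\tfrac12\cM_d .
\]
By \eqref{NM}, $\cN_d\le C(1+\cN_{d-1})$, and therefore $\cN_m\le C(N,\Lambda)$.

Since $d(x,r)\le m$ always, taking $F$ maximal in $\Sigma(u)\cap B_r(y)$ proves the covering estimate for dyadic $\delta\le r\le r_1$. It extends to all $0<\delta\le r$, because $\diam\Sigma(u)\le1$ and $r_1$ depends only on $N$ and $\Lambda$. Letting $\delta\to0$, we get
\begin{equation}\label{ahlfors}
\Hau(\Sigma(u)\cap B_r(y))\le Cr^{N-1}\quad\text{for all }y\in\R^N,\ r>0 .
\end{equation}

\medskip
\textbf{Step 4: rectifiability.} If $N=1$, the set $\Sigma(u)$ is finite. If $N\ge2$, we write it as the countable union of the Borel sets
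\[
E_{d,r}:=\{x\in\overline\Omega:\ d(x,r)=d(x)=d\},\qquad1\le d\le m,\quad r\le r_0\text{ dyadic}.
\]
By Lemma \ref{lem:degree}(iii), $\eps_d(x,s)\le C_*(s/r+\ell(s))$ for $x\in E_{d,r}$ and $s\le r$. Let $\nu$ be the restriction of $\Hau$ to $E_{d,r}$. Lemma \ref{lem:plane} and \eqref{ahlfors} give $\beta_\nu(x,s)\le C(s/r+\ell(s))$ for the same $x$ and $s$. Hence Theorem \ref{thm:AT} applies to $E_{d,r}$.
\end{proof}

\section{Local solutions and semilinear problems}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
It suffices to work near a point $x_0\in D\cap\overline\Omega$. Let $B$ be a ball centered at $x_0$, of diameter at most $1$, with $\overline B\subset D$. Let $\zeta\in C_c^\infty(B)$ equal $1$ near $x_0$. By \eqref{comm}, the function $\zeta u\in\HH(\Omega\cap B)$ solves
\[
\LL(\zeta u)=V\zeta u+G\quad\text{in }\Omega\cap B,\qquad G:=\zeta g+[\LL,\zeta]u .
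\]
From now on we write $u$ and $\Omega$ for $\zeta u$ and $\Omega\cap B$, and choose $\Lambda$ so that \eqref{standing} holds.

The function $G$ is bounded in $\R^N$ and real analytic near $x_0$. Let $T_x$ be the Taylor polynomial of degree $m$ of $G(x+\cdot)$ at the origin. There is $A\ge1$ such that
\begin{equation}\label{analytic}
|G(x+y)-T_x(y)|\le A^{m+2}|y|^{m+1}\quad\text{for all }m\ge0,\ y\in\R^N,\ |x-x_0|\le\frac1{4A}.
\end{equation}
For $y$ in a fixed small ball this is Taylor's formula with Cauchy's estimates. For the other values of $y$, one bounds $G$ and each term of $T_x$ separately. Let $X:=\overline\Omega\cap\overline{B_{1/(4A)}(x_0)}$. Since $u$ does not vanish identically near $x_0$, there is $c>0$ such that
\begin{equation}\label{mass}
\|u\|_{L^2(B_{1/(2A)}(x)\setminus B_{2r}(x))}\ge c\quad\text{for all $x\in X$ and all small $r$}.
\end{equation}

We repeat the proof of Proposition \ref{prop:approx} for $x\in X$, with a larger $m$ to be chosen, and with
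\[
p_{x,r}:=\Pi_m\big((1-\eta)u_{x,r}\big)+T_x(r\,\cdot),\qquad G_*(z):=G(x+rz)-T_x(rz).
\]
Let $v$, $w$ and $\omega$ be as in that proof, and let $R:=[\LL,\eta]u_{x,r}-\eta\,\Pi_mv$, so that $\|R\|_{L^2}\le CI(x,r)$ as before. In $\Omega_{x,r}$, the equations \eqref{split} become
\begin{align*}
(\LL+2t-V_{x,r})w&=\eta p_{x,r}+R+\eta G_*,\\
(\LL+2t-V_{x,r})v+\Pi_mv&=(1-\eta)p_{x,r}-R+(1-\eta)G_* .
\end{align*}
Write $\|v\|_\omega^2:=\int v^2\omega$. By \eqref{analytic}, \eqref{mass}, and the fact that $v$ is supported in $\overline{B_{1/r}}$,
\[
\int|G_*v|\,\omega\le C(N)A^{m+2}r^{m+1/2}\|v\|_\omega,\qquad\|v\|_\omega\ge c\,(2A)^mr^{m+1/2}.
\]
We fix $m\ge e^{C_0+2}\Lambda$ so large that $C(N)A^2\le2^mc$. Then the new term in \eqref{far} is at most $\|v\|_\omega^2$, which is at most half of the left-hand side, and can be absorbed.

From here on constants depend on $u$ and $m$. By \eqref{mass}, $r^{m+3/4}\le CI(x,r)$. Hence on every fixed ball
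\[
|G_*|\le Cr^{m+1}\le CI(x,r).
\]
Thus $\eta G_*$ affects neither \eqref{near} nor \eqref{eqw}, and \eqref{key} follows. By \eqref{analytic}, the Taylor polynomials contribute $O(r^{m+1})$ to the left-hand side of \eqref{compat}. So \eqref{compat} also holds, provided that $x$ and $x+ra$ belong to $X$.

The remaining arguments of Sections \ref{sec:carl}--\ref{sec:nodal} use the equation only through \eqref{key}, \eqref{compat} and \eqref{eqw}. They therefore apply with all centers restricted to $X$. We conclude that $Z(u)\cap X$ is rectifiable and has finite $\Hau$ measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
The function $w:=u\circ Q-u$ solves $\LL w=Vw$ in $D:=\Omega\cap Q^{-1}(\Omega)$, where $V$ is a difference quotient of $f$, hence bounded. If $w$ vanishes on a ball of $D$, then so does $\LL w$, and $w\equiv0$ in $\R^N$ by the theorem of \cite{CHW} recalled in the introduction. Otherwise Theorem \ref{thm:local} shows that the zero set of $w$ has finite $\Hau$ measure in every compact subset of $D$. This proves the second statement.

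It follows that $u$ cannot vanish on a ball of $\Omega$, since it would then be invariant under all small translations, and hence identically zero. The first statement now follows from Theorem \ref{thm:local} with $D=\R^N$, $g=f(0)$, and $V=(f(u)-f(0))/u$ where $u\ne0$, $V=0$ elsewhere.
\end{proof}

\end{document}
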